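\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Convergent predictions with detuned normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bifurcation energies of axial orbits in galactic potentials are usually obtained from a detuned normal form, as series that are regarded as asymptotic and stopped at an optimal order. We show that this limit on the accuracy can be removed. For the cored power-law potentials, the normal form of order $2N$ provides a polynomial whose roots converge geometrically in $N$ to the exact thresholds, for every resonance, axis ratio and energy. We also prove that all threshold curves are strictly monotone, so that each resonance is crossed at most once. From the logarithmic to the conical potential, we find the exact interval of axis ratios in which the crossing occurs. The usual threshold series are summable to the exact value on the whole interval.

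\medskip\noindent{\bf Keywords} Detuned normal forms $\cdot$ Galactic potentials $\cdot$ Hill's equation
\end{abstract}

\section{Introduction}

Resonant normal forms turn questions about non-integrable dynamics into algebraic computations. In galactic dynamics they give the energies at which the loop, the banana and the higher boxlets (Miralda-Escud\'e and Schwarzschild, 1989) branch off the axial orbits. The result is a series in the axis ratio $q$,
\begin{equation}\label{series}
E_{\rm crit}(q)=\sum_{k\ge1}c_k(q-q_0)^k ,
\end{equation}
where $q_0$ is the resonant value. Pucacco, Boccaletti and Belmonte (2008, hereafter PBB) computed seven terms for three bifurcations in the logarithmic and conical potentials. They found agreement with the Poincar\'e--Lindstedt series of Scuflaire (1995), and with numerical thresholds far outside the region where the expansion of the potential converges. They considered (\ref{series}) probably divergent, treated it by optimal truncation and continued fractions, and conjectured an extension to arbitrary resonances. Marchesiello and Pucacco (2013) and Han{\ss}mann et al.\ (2020) treated the power-law family, again at finite order and near the equilibrium.

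The purpose of this work is to obtain statements valid at all orders and all energies. There are three main results. Every threshold curve is strictly monotone (Theorem~\ref{mono}). Its end point is explicit (Theorem~\ref{limit}). A rearrangement of the normal form converges geometrically to the exact threshold wherever the latter exists (Theorem~\ref{resum}). For the axial orbits, this proves the conjecture of PBB with convergent expansions in place of asymptotic ones.

Several ingredients are known. Analyticity of tongue boundaries at small amplitude follows from Rellich--Kato theory; see Marchionna and Panizzi (2019). Scuflaire's method was already designed to reach large amplitudes, and re-expansion through a conformal map is a classical device. At the opposite end, Yoshida (1984) solved the variational equation of homogeneous potentials. Cincotta and Sim\'o (2000) charted the logarithmic potential numerically and analysed its limit of infinite energy. We claim no novelty for the scale-free solutions used below. High-energy limits were also obtained for strings by Cazenave and Weissler (1996). Knowledge of the two ends, however, gives only a lower bound for the number of transitions in between, as in the beam model of Gasparetto and Gazzola (2018). To our knowledge, the global monotonicity and the convergence of the resummed normal form at all energies have not been proved before.

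Section 2 fixes the Hamiltonian and its normal form. Section 3 relates the normal form to the exact stability problem and determines the shape of the threshold curves. Section 4 contains the convergence results and the comparison with earlier predictions, and Section 5 the conclusions.

\section{The Hamiltonian and its normal form}

We consider $H=\frac12(p_x^2+p_y^2)+U(s)$, with $s=x^2+y^2/q^2$, $0<q\le1$, and
\begin{equation}\label{family}
U(s)=\frac{(1+s)^{\alpha/2}-1}{\alpha},\qquad 0\le\alpha<2 .
\end{equation}
The case $\alpha=0$ is the logarithmic potential $V_L=\frac12\log(1+s)$, and $\alpha=1$ is the conical potential $V_C$. We put
\[
g(s)=2U'(s)=(1+s)^{-\beta},\qquad \beta=1-\alpha/2 .
\]
Let $\nu=1/q$ for the major-axis orbit and $\nu=q$ for the minor-axis orbit. After linear scalings that preserve the energy, and an exchange of the axes in the second case, the orbit under study is the $x$-axis orbit of
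\[
H=\tfrac12(p_x^2+\nu p_y^2)+U(x^2+\nu y^2).
\]

Fix a resonance $\nu_0=m_2/m_1$, and let $J_1,J_2,\phi_1,\phi_2$ be the action--angle variables of the two harmonic oscillators. The detuned normal form $K$ is a formal series in the phase-space coordinates and in $\nu-\nu_0$, with $\{K,J_1+\nu_0J_2\}=0$. It is obtained from $H$ by a near-identity Lie transform that commutes with both reflections and with time reversal. The coordinates have weight one and the detuning has weight two. The normal form of {\it order} $M$ consists of the terms of weight at most $M+2$. This is the construction of PBB, up to their overall factor $m_2q$ and an analytic change of the detuning parameter.

Only the terms at most linear in $J_2$ matter for the stability of the axial orbit. The symmetries force them to have the form
\begin{equation}\label{K}
K=k(J_1)+\bigl[A(J_1)+B(J_1)\cos(2\phi_2-2\nu_0\phi_1)\bigr]J_2+O(J_2^2),
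\end{equation}
where $k,A,B$ are formal series in $J_1$ and $\nu-\nu_0$. Here $B=0$ unless $\nu_0$ is an integer $n$, in which case $B=O(J_1^n)$. We put $\omega=\partial k/\partial J_1$ and eliminate $J_1$ by inverting $k(J_1)=E$. The threshold conditions are then
\begin{equation}\label{cond}
\frac A\omega=\nu_0\quad(\nu_0\notin\mathbb N),\qquad
S_\pm:=\frac{A-n\omega\pm B}{\omega}=0\quad(\nu_0=n).
\end{equation}
The product $\omega^2S_+S_-$ is the Hessian determinant used by PBB. Solving (\ref{cond}) formally for $E$ gives (\ref{series}).

\section{Stability of the axial orbits}

\subsection{The stability index}

Let $x(t)$ solve $\ddot x=-g(x^2)x$ with energy $E$, leaving the centre at $t=0$ and reaching its turning point at $t=T$. From now on $s=x^2$. Transverse displacements obey
\begin{equation}\label{hill}
\ddot y+\lambda\,g(s(t))\,y=0,\qquad \lambda=\nu^2 .
\end{equation}
The coefficient has period $2T$ and is even about $0$ and $T$. The {\it stability index} $D$ is half the trace of the monodromy matrix over $2T$. If $y_e,y_o$ are the even and odd fundamental solutions at $t=0$, then
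\begin{equation}\label{factor}
1+D=2y_e(T)\dot y_o(T),\qquad 1-D=-2\dot y_e(T)y_o(T).
\end{equation}

We use the following standard facts (Magnus and Winkler, 1966; Eastham, 1973). Each of the four factors in (\ref{factor}) has simple zeros in $\lambda$. These are the eigenvalues of (\ref{hill}) on $[0,T]$ with a Dirichlet or Neumann condition at each end. They are $\lambda_0^e=0$ and the pairs $\lambda_n^e,\lambda_n^o$, $n\ge1$, whose eigenfunctions reduce to $\cos nt$ and $\sin nt$ at $E=0$. Each pair lies strictly below the next. Between $\lambda_n^e$ and $\lambda_n^o$ lies the $n$-th {\it gap}, possibly empty, where $(-1)^nD>1$ and the orbit is unstable. In the stable {\it band} between the eigenvalues of index $n$ and $n+1$ we have $D=\cos\pi\rho$, where the rotation number satisfies $n<\rho<n+1$ and $\partial_\lambda\rho>0$. Thus each non-integer $\rho>0$ defines a curve $\lambda_\rho(E)$.

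Since $y=x(t)$ solves (\ref{hill}) for $\lambda=1$, we have $\lambda_1^o\equiv1$. We call all the other curves $\lambda_n^e,\lambda_n^o$ ($n\ge1$) and $\lambda_\rho$ {\it threshold curves}. The loop corresponds to $\lambda_1^e$, the banana to $\lambda_2^e$, the anti-banana to $\lambda_2^o$ and the fish to $\lambda_{3/2}$.

To display the dependence on $E$, let $s(V)$ be the inverse function of $U$ and define
\begin{equation}\label{FP}
F(V)=\sqrt{\frac{2V}{s(V)}},\qquad P(V)=\frac1F-\frac{2VF'}{F^2}.
\end{equation}
We make the classical substitution $U=E\sin^2\theta$, so that $\dot x=\sqrt{2E}\cos\theta$ and $x=\sqrt{2E}\sin\theta/F$. Differentiating these two relations gives $\dd t=P\,\dd\theta$ and $g\,\dd t=F\,\dd\theta$. Hence (\ref{hill}) becomes
\begin{equation}\label{system}
\frac{\dd y}{\dd\theta}=P(E\sin^2\theta)\,\dot y,\qquad
\frac{\dd\dot y}{\dd\theta}=-\lambda F(E\sin^2\theta)\,y,\qquad 0\le\theta\le\pi .
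\end{equation}
The factors in (\ref{factor}) are therefore analytic in $(\lambda,E)$. By the implicit function theorem, every threshold curve is analytic on $[0,\infty)$.

We have $F=1-\beta V/2+O(V^2)$ and $P=1+3\beta V/2+O(V^2)$. Insert the unperturbed solutions $\cos n\theta$, $\sin n\theta$ or $e^{i\rho\theta}$ in the stationary quotient
\begin{equation}\label{ray}
\lambda=\int_0^\pi P^{-1}|y_\theta|^2\dd\theta\Big/\int_0^\pi F|y|^2\dd\theta .
\end{equation}
This gives the known initial slopes:
\begin{equation}\label{slope}
\lambda'(0)=-\beta\ \text{ for }\lambda_1^e,\qquad
\lambda'(0)=-\tfrac12\beta\lambda(0)\ \text{ for the other threshold curves.}
\end{equation}

\subsection{What the normal form computes}

\begin{proposition}\label{ident}
The Taylor series of $D$ at $(\nu,E)=(\nu_0,0)$ is
\begin{equation}\label{DNF}
\cos(\pi A/\omega)\quad(\nu_0\notin\mathbb N),\qquad
(-1)^n\cos\bigl(\pi\sqrt{S_+S_-}\bigr)\quad(\nu_0=n).
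\end{equation}
Its terms of total degree at most $N$ are given by the normal form of order $2N$. The formal solutions $\nu(E)$ of (\ref{cond}) are the Taylor series of the exact curves issuing from $\nu_0$.
\end{proposition}

\begin{proof}
Consider first the truncation of $K$ at order $2N$. Its axial orbit has half-period $\pi/\omega$. If $B=0$, the transverse motion is a rotation with frequency $A$. If $\nu_0=n$, pass to the frame rotating with the angle $n\phi_1$. There the transverse Hamiltonian is autonomous, with squared frequency $(A-n\omega)^2-B^2$, and the frame turns by $n\pi$ in half a period. So (\ref{DNF}) is exact for the truncated system.

The Lie transform up to this order is realized by an analytic canonical map with the same symmetries. This map preserves the axial plane. Its transverse linearization is the same at $(x,p_x)$ and $(-x,-p_x)$, so it conjugates the half-period monodromies and preserves $D$. It takes $H$ into the truncated normal form plus a remainder of weight at least $2N+4$.

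Now scale the coordinates by $\varepsilon$, and the energy and detuning by $\varepsilon^2$. In the scaled Hamiltonian the remainder is $O(\varepsilon^{2N+2})$, with its derivatives, on bounded sets. It changes the axial orbit, its half-period and its monodromy by $O(\varepsilon^{2N+2})$. The two indices thus agree through total degree $N$.

For $\nu_0\notin\mathbb N$ the last claim follows from $D=\cos\pi\rho$. For $\nu_0=n$, formula (\ref{DNF}) shows that $(-1)^nD-1$ is $S_+S_-$ times an invertible series. By (\ref{factor}), it is also $(\nu-\sqrt{\lambda_n^e})(\nu-\sqrt{\lambda_n^o})$ times an invertible series. All four factors vanish at $(n,0)$ with $\nu$-derivative equal to one, so they are irreducible. Unique factorization in $\mathbb R[[\nu-n,E]]$ identifies them in pairs.
\end{proof}

The agreement between the normal form and the Poincar\'e--Lindstedt method, checked by PBB for seven coefficients, therefore holds at every order.

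\subsection{Monotonicity of the thresholds}

A direct Sturm comparison of (\ref{hill}) at two energies cannot give strict monotonicity, because it would also move $\lambda_1^o\equiv1$. We first remove this eigenvalue by dividing by $x(t)$.

\begin{theorem}\label{mono}
For $0\le\alpha<2$, every threshold curve satisfies $\dd\lambda/\dd E<0$ for all $E\ge0$. In every band $\partial_E\rho>0$. The first two gaps are non-empty for all $E>0$.
\end{theorem}

\begin{proof}
By (\ref{slope}) we may assume $E>0$. We use the parameter $a=x(T)^2$, for which $\dd a/\dd E>0$.

\smallskip\noindent{\it Step 1: two properties of the potential.}
Put $\Phi=2U$, $h=s\sqrt g$, $\tau=\log h$ and $\eta=s/(1+s)$. Define
\[
\gamma=\frac{\dd\tau}{\dd\log s}=1-\frac{\beta\eta}2,\qquad
f=\frac{\dd\Phi}{\dd\tau}=\frac{sg}{\gamma}.
\]
Then $\gamma>0$ and $\dd\gamma/\dd\tau<0$. Moreover
\[
\frac{\dd\log f}{\dd\tau}=2-\frac{2(2-2\beta\eta+\beta\eta^2)}{(2-\beta\eta)^2}.
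\]
The $\eta$-derivative of the right side is $-4\beta(2-\beta)\eta/(2-\beta\eta)^3<0$. Hence $f$ is log-concave in $\tau$.

\smallskip\noindent{\it Step 2: a problem on the half-line.}
For $0<t\le T$ set
\[
z=\frac yx,\qquad \xi=h(a)\int_t^T\frac{\dd t'}{x^2},\qquad \chi=\tau(a)-\tau(s).
\]
The quantity $\ell=x\dot y-\dot xy$ satisfies $\dot\ell=-(\lambda-1)gxy$ and $z_\xi=-\ell/h(a)$. Therefore
\begin{equation}\label{half}
z_{\xi\xi}+(\lambda-1)\,w\,z=0,\qquad w=e^{-2\chi},\qquad 0\le\xi<\infty .
\end{equation}
The conditions $y(T)=0$ and $\dot y(T)=0$ become $z=0$ and $z_\xi=0$ at $\xi=0$.

We have $\dd\xi=\kappa e^\chi\dd\chi$, where $\kappa=\sqrt{sg}/(2\gamma\dot x)$. Since $\dot x^2=\Phi(a)-\Phi(s)$,
\[
\frac1{4\kappa^2}=\gamma(\tau)\int_0^\chi\frac{f(\tau+u)}{f(\tau)}\,\dd u,\qquad \tau=\tau(a)-\chi .
\]
By Step 1, $\partial_a\kappa>0$ at fixed $\chi>0$. As $\kappa\sqrt\chi$ is smooth up to $\chi=0$, integration gives $\partial_a\xi>0$ at fixed $\chi>0$. Equivalently,
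\begin{equation}\label{wmono}
\partial_aw>0\quad\text{at fixed }\xi>0 .
\end{equation}

\smallskip\noindent{\it Step 3: the behaviour at the centre.}
Integrating $\frac{\dd}{\dd t}(\dot x/x)=-g-(\Phi(a)-\Phi(s))/s$ gives
\[
\xi-\xi_0=\frac{h(a)}{\Phi(a)}\left[\frac{\dot x}x-\int_0^t\Bigl(\frac\Phi s-g\Bigr)\dd t'\right],\qquad
\xi_0=\frac{h(a)}{\Phi(a)}\int_0^T\Bigl(\frac\Phi s-g\Bigr)\dd t .
\]
The bracket is odd in $t$, with a simple pole at $t=0$. Near the centre, $t$ is thus an odd analytic function of $1/(\xi-\xi_0)$, depending analytically on $a$. As $\xi\to\infty$ we get $w=O(\xi^{-4})$ and
\begin{equation}\label{asym}
z=c\,(\xi-\xi_0)+O(\xi^{-1})\quad(y\text{ even}),\qquad
z=\tilde c+O(\xi^{-2})\quad(y\text{ odd}).
\end{equation}
These expansions may be differentiated in $\xi$ and in $a$.

We claim that $\partial_a\xi_0\ge0$. In the variable $\chi$,
\[
\xi_0=\int_0^\infty\frac{\Phi(s)}{\Phi(a)}\,\Bigl(1-\frac{\gamma f}{\Phi(s)}\Bigr)\,\kappa\,e^\chi\,\dd\chi .
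\]
By log-concavity, $\Phi/f=\int_0^\infty f(\tau-u)\,\dd u/f(\tau)$ increases with $\tau$. So $\log\Phi$ is concave in $\tau$, and the first factor increases with $a$ at fixed $\chi$. The second factor equals $1-sg/\Phi\ge0$, and it increases because $\gamma$ and $f/\Phi$ decrease. The factor $\kappa$ increases by Step 2. This proves the claim.

\smallskip\noindent{\it Step 4: the edges of the gaps with $n\ge2$.}
Follow an eigenvalue and its eigenfunction as $a$ varies, and let $W=z_\xi\,\partial_az-z\,\partial_az_\xi$. By (\ref{half}), $W_\xi=z^2\,\partial_a[(\lambda-1)w]$. The boundary condition gives $W(0)=0$. By (\ref{asym}), $W(\infty)=-c^2\partial_a\xi_0$, where we put $c=0$ in the odd case. Hence
\begin{equation}\label{key}
\partial_a\lambda\int_0^\infty wz^2\dd\xi
=-(\lambda-1)\int_0^\infty(\partial_aw)\,z^2\dd\xi-c^2\,\partial_a\xi_0 .
\end{equation}
For $n\ge2$ we have $\lambda>\lambda_1^o=1$. The right side is then negative, by (\ref{wmono}) and Step 3.

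\smallskip\noindent{\it Step 5: the loop and the bands.}
The function $\dot x$ satisfies the boundary conditions of $\lambda_1^e$, and
\[
\int_0^T\ddot x^2\dd t=\int_0^T(g+2sg')\dot x^2\dd t<\int_0^Tg\dot x^2\dd t .
\]
So $\lambda_1^e<1$, and the first gap is non-empty.

Let $\Lambda_j$ run through the eigenvalues $\lambda_n^e,\lambda_n^o$ with even $n\ge2$. The function $1-D$ is entire of order $1/2$ in $\lambda$ and equals $2$ at $\lambda=1$. Hadamard's theorem gives
\[
1-D=2\lambda\prod_j\frac{\Lambda_j-\lambda}{\Lambda_j-1},\qquad
Q:=\frac{-\partial_ED}{1-D}=\sum_j\Lambda_j'\Bigl(\frac1{\Lambda_j-\lambda}-\frac1{\Lambda_j-1}\Bigr).
\]
Termwise differentiation is justified by (\ref{ray}), which gives $\Lambda_j^{-1}=O(j^{-2})$ and $\Lambda_j'=O(\Lambda_j)$ locally uniformly in $E$. By Step 4, $\partial_\lambda Q=\sum_j\Lambda_j'(\Lambda_j-\lambda)^{-2}<0$. Thus $Q$ decreases strictly on each interval formed by an odd gap and its two adjacent bands.

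For the first gap, $Q(1)=0$. For an odd gap with $n\ge3$, we have $\partial_ED=-\lambda'\partial_\lambda D$ at each edge, with $\lambda'<0$. Also $\partial_\lambda D\le0$ at the lower edge and $\partial_\lambda D\ge0$ at the upper one. So $Q\ge0$ at the lower edge and $Q\le0$ at the upper one, even if the two coincide.

In all cases $Q>0$ in the band below an odd gap and $Q<0$ in the band above it. Since $Q=\pi\cot(\pi\rho/2)\,\partial_E\rho$, we obtain $\partial_E\rho>0$ in every band, and hence $\lambda_\rho'<0$. At $\lambda_1^e<1$ we have $Q>0$ and $\partial_\lambda D<0$, so $\dd\lambda_1^e/\dd E=2Q/\partial_\lambda D<0$.

\smallskip\noindent{\it Step 6: the second gap.}
Suppose $\lambda_2^e=\lambda_2^o=\lambda$. Then $\Pi=y_ey_o$ changes sign exactly once in $(0,T)$, and
\[
\frac{\dd}{\dd t}\bigl[\dot y_e\dot y_o+\lambda g\Pi\bigr]=\lambda g'\dot s\,\Pi,\qquad
\frac{\dd}{\dd t}\bigl[\ell_e\ell_o+(\lambda-1)sg\Pi\bigr]=(\lambda-1)(2g+sg')\dot s\,\Pi .
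\]
Both brackets vanish at $0$ and at $T$. For every constant $C$ it follows that
\[
\int_0^T\Bigl(\frac{g'}{2g+sg'}-C\Bigr)(2g+sg')\,\dot s\,\Pi\,\dd t=0 .
\]
Here $2g+sg'>0$, and the quotient equals $-\beta/[2+(2-\beta)s]$, which is strictly increasing. Taking for $C$ its value at the zero of $\Pi$ makes the integrand of one sign, a contradiction.
\end{proof}

\subsection{The limit of high energy}

\begin{theorem}\label{limit}
Let $0\le\alpha\le1$ and $\mu_n=n+\frac12\alpha n(n-1)$. As $E\to\infty$,
\[
\lambda_n^o\to\mu_n,\qquad \lambda_n^e\to\mu_{n-1}\quad(n\ge1),\qquad
\lambda_\rho\to\mu_{\lfloor\rho\rfloor}.
\]
\end{theorem}

\begin{proof}
Put $x=\sqrt a\,r$ and $\epsilon=1/a$. The eigenvalues are the min--max values of $\mathcal A_\epsilon/\mathcal B_\epsilon$, where
\[
\mathcal A_\epsilon[y]=\int_0^1v_\epsilon\,y_r^2\,\dd r,\quad
\mathcal B_\epsilon[y]=\int_0^1\frac{y^2\,\dd r}{(\epsilon+r^2)^\beta v_\epsilon},\quad
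v_\epsilon^2=\int_{r^2}^1\frac{\dd u}{(\epsilon+u)^\beta}.
\]
At $r=1$ we fix either the condition $y=0$ or the natural one. Let $\sigma_k(\epsilon)$ be the $k$-th eigenvalue with $y(0)=0$. If $\sigma_k=\lambda_n^o$, then $\lambda_{n+1}^e$ is the $(k+1)$-th eigenvalue without this constraint. In particular $\lambda_{n+1}^e\ge\sigma_k$.

\smallskip\noindent{\it Odd eigenvalues.}
For $0<b<1/2$, let $\sigma_k(\epsilon,b)\ge\sigma_k(\epsilon)$ be the $k$-th eigenvalue on $[b,1]$ with $y(b)=0$. On $[b,1]$ the ratios of the coefficients to their values at $\epsilon=0$ tend uniformly to one. So $\sigma_k(\epsilon,b)\to\sigma_k(0,b)$.

Given $y$ with $y(0)=0$, write $y=y_1+y_2$ with $y_2(r)=y(\min(r,b))$. Then $y_1$ vanishes on $[0,b]$, and $\mathcal A_\epsilon[y]=\mathcal A_\epsilon[y_1]+\mathcal A_\epsilon[y_2]$. We use Hardy's inequality $\int_0^by^2r^{-2}\le4\int_0^by_r^2$, the bound $y(b)^2\le b\int_0^by_r^2$, and the fact that $v_\epsilon$ decreases. They give
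\[
\mathcal B_\epsilon[y_2]\le d(\epsilon,b)\,\mathcal A_\epsilon[y_2],\qquad
d(\epsilon,b)=\frac{4b^\alpha}{v_\epsilon(b)^2}+\frac b{v_\epsilon(b)}\int_b^1\frac{r^{\alpha-2}}{v_\epsilon}\dd r .
\]
By the min--max principle, for all $\epsilon\ge0$,
\[
0\le\sigma_k(\epsilon)^{-1/2}-\sigma_k(\epsilon,b)^{-1/2}\le d(\epsilon,b)^{1/2}.
\]
Now $v_0^2=2(1-r^\alpha)/\alpha$, or $-2\log r$ when $\alpha=0$. In both cases $d(0,b)\to0$ as $b\to0$. Letting first $\epsilon\to0$ and then $b\to0$ shows that $\sigma_k(\epsilon)\to\sigma_k(0)$.

At $\epsilon=0$ put $y=r\,Y(v)$ with $v=v_0(r)$. The eigenvalue equation becomes
\[
\bigl(1-\tfrac12\alpha v^2\bigr)Y''-(\alpha+1)vY'+(\lambda-1)Y=0 .
\]
For $\lambda=\mu_n$ it has a polynomial solution of degree $n-1$ and of the same parity, of Gegenbauer type for $\alpha>0$ and of Hermite type for $\alpha=0$. The corresponding $y$ has finite $\mathcal A_0$ and satisfies the boundary conditions of $\lambda_n^o$. Moreover $\mathcal B_0[y]=\int rY^2\dd v$, where either the interval is bounded or the weight $r$ is Gaussian. The polynomials of each parity are complete in this space, so there are no other eigenvalues. Hence $\lambda_n^o\to\mu_n$.

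\smallskip\noindent{\it Even eigenvalues.}
Let $\psi=\min(1,2-2r)$. As $\epsilon\to0$, the form $\mathcal A_\epsilon[\psi]$ and the part of $\mathcal B_\epsilon[\psi]$ on $[b,1]$ stay bounded. On the other hand $\mathcal B_\epsilon[\psi]\to\infty$, because $\int_0r^{\alpha-2}v_0^{-1}\dd r$ diverges for $\alpha\le1$. This already gives $\lambda_1^e\to0$.

Take the test space spanned by $\psi/\mathcal B_\epsilon[\psi]^{1/2}$ and the first $k$ normalized eigenfunctions on $[b,1]$, extended by zero. The value of $\mathcal A_\epsilon$ on the first function tends to zero, as do all its cross terms with the others. Hence $\limsup\lambda_{n+1}^e\le\sigma_k(0,b)$. Letting $b\to0$ gives $\lambda_{n+1}^e\to\mu_n$.

Finally, for $n<\rho<n+1$ the value $\lambda_\rho$ lies between $\lambda_n^o$ (or $0$, if $n=0$) and $\lambda_{n+1}^e$. Both tend to $\mu_n$.
\end{proof}

\section{Results and comparison with earlier predictions}

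\subsection{The threshold series}

For $q<1$, the major-axis orbit can meet only the curves with $\nu_0>1$, on which $q=\lambda^{-1/2}$. The minor-axis orbit can meet only those with $\nu_0\le1$, on which $q=\lambda^{1/2}$. By Theorem~\ref{mono}, along each curve $q(E)$ moves from $q_0$ to a limit $q_\infty$ with non-zero derivative.

The threshold $E_{\rm crit}(q)$ therefore exists exactly on the interval from $q_0$ (included) to $q_\infty$ (excluded). It is unique and analytic there, and tends to infinity at $q_\infty$. Table~\ref{ranges} lists the intervals given by Theorem~\ref{limit}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l|l||c|c||}
\hline
Axis & Resonance & $q_0$ & $q_\infty$\\ \hline
minor & loop & $1$ & $0$\\
minor & $0<\rho<1$ & $\rho$ & $0$\\
major & banana & $1/2$ & $1$\\
major & anti-banana & $1/2$ & $(2+\alpha)^{-1/2}$\\
major & $1{:}n$, even solution, $n\ge2$ & $1/n$ & $\mu_{n-1}^{-1/2}$\\
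major & $1{:}n$, odd solution, $n\ge2$ & $1/n$ & $\mu_n^{-1/2}$\\
major & $n<\rho<n+1$, $n\ge1$ & $1/\rho$ & $\mu_n^{-1/2}$\\ \hline
\end{tabular}
\caption{For $0\le\alpha\le1$, a resonance is crossed at exactly one positive energy if $q$ lies strictly between $q_0$ and $q_\infty$, and at none otherwise.}
\label{ranges}
\end{table}

By Proposition~\ref{ident}, (\ref{series}) is the Taylor series of $E_{\rm crit}$. Its radius of convergence is thus positive, and it is at most $|q_\infty-q_0|$. Mittag-Leffler's method sums a Taylor series along any segment from the centre on which the function continues analytically (Hardy, 1949). Hence
\[
E_{\rm crit}(q)=\lim_{\varepsilon\to0^+}\sum_{k\ge1}\frac{c_k(q-q_0)^k}{\Gamma(1+\varepsilon k)}
\]
for every $q$ at which the threshold exists.

\subsection{A resummation valid at all energies}

A geometric rate is obtained by expanding $D$ first and solving for the threshold afterwards. Let $G\ne\mathbb C$ be a domain containing $[0,\infty)$, star-shaped about $0$ and symmetric about the real axis, on which $F$ is holomorphic and non-zero. Such a domain always exists: take a union of thin convex neighbourhoods of the segments $[0,E]$. Let $E=\Psi(\zeta)$ map the unit disc conformally onto $G$, with $\Psi(0)=0$ and $\Psi'(0)>0$. Then $0\le\zeta<1$ corresponds to $0\le E<\infty$. Explicit maps for $V_L$ and $V_C$ are given below.

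The prescription is the following. Compute (\ref{DNF}) from the normal form of order $2N$ and substitute $E=\Psi(\zeta)$. Keep the terms of total degree at most $N$ in $\nu-\nu_0$ and $\zeta$, and call the resulting polynomial $D_N(\nu,\zeta)$. Then solve
\begin{equation}\label{poly}
D_N(\nu,\zeta)=\cos\pi\nu_0 .
\end{equation}
The detuning is measured by $\nu-\nu_0$, rather than by $q-q_0$, because $D$ is entire in $\nu$.

\begin{theorem}\label{resum}
Let $0\le\alpha<2$, and let $\nu_0$ be any resonance. For $r<1$, let $m(r)^2$ be the product of the maxima of $|F\circ\Psi|$ and $|P\circ\Psi|$ on $|\zeta|\le r$. Then, for all $\nu\in\mathbb C$, $|\zeta|<1$ and $1<R<1/|\zeta|$,
\begin{equation}\label{error}
|D-D_N|\le\frac{\cosh\bigl[\pi(\nu_0+R|\nu-\nu_0|)\,m(R|\zeta|)\bigr]}{(R-1)\,R^N}.
\end{equation}
Fix $\nu>0$, and let $\Psi(\zeta_*)>0$ be an exact threshold of this resonance. For large $N$, equation (\ref{poly}) has a root $\zeta_N$ with
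\[
\zeta_N-\zeta_*=O(r^N)\qquad\text{for every }r>\zeta_* .
\]
The only exception is a point where the two edges of a gap with $n\ge3$ coincide, where the error is $O(r^{N/2})$. In $0<\zeta<1$, the roots accumulate only at exact solutions of $D=\cos\pi\nu_0$.
\end{theorem}

\begin{proof}
Since $G$ is star-shaped, the coefficients of (\ref{system}) are holomorphic in $E\in G$ for all real $\theta$. So $D$ is holomorphic on $\mathbb C\times G$. Schwarz's lemma, applied to $\Psi^{-1}(\Psi(\zeta)\sin^2\theta)$, shows that $E\sin^2\theta$ lies in the image of $|\zeta|\le r$ whenever $E$ does. The Picard series of (\ref{system}) is then majorized term by term by that of the constant system with entries $\max|P|$ and $|\nu|^2\max|F|$. Hence
\[
|D|\le\cosh\bigl(\pi|\nu|\,m(r)\bigr)\qquad\text{for }|\zeta|\le r .
\]
Consider $u\mapsto D(\nu_0+u(\nu-\nu_0),\Psi(u\zeta))$, which is holomorphic for $|u|<1/|\zeta|$. By Proposition~\ref{ident}, $D_N$ is its Taylor polynomial of degree $N$, evaluated at $u=1$. Cauchy's inequalities on $|u|=R$ give (\ref{error}).

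On a threshold curve, $\partial_ED=-\lambda'\partial_\lambda D$. By Theorem~\ref{mono}, this is non-zero inside a band and at the edges of a non-empty gap. So $\zeta_*$ is a simple zero of $D-\cos\pi\nu_0$. If a gap closes, then $n\ge3$ and two factors in (\ref{factor}) have simple zeros in $E$, so the zero is double.

Given $r\in(\zeta_*,1)$, the bound (\ref{error}) gives $D-D_N=O(r^N)$ uniformly on a small disc about $\zeta_*$. The rates follow from Rouch\'e's theorem. The last claim follows from the locally uniform convergence of $D_N$.
\end{proof}

\subsection{The logarithmic potential}

Here $F^2=2V/(e^{2V}-1)$ has no zeros, and its poles are $V=i\pi j$ with $j$ a non-zero integer. We take for $G$ the plane cut along $\pm i[\pi,\infty)$, which gives
\begin{equation}\label{mapL}
E=\frac{2\pi\zeta}{1-\zeta^2},\qquad \zeta=\frac{E}{\pi+\sqrt{\pi^2+E^2}} .
\end{equation}
For the banana at $q=0.9$, PBB quote the numerical threshold $E=3.646$. They report a best error of $10\%$ from the series and $3\%$ from the continued fraction. This energy corresponds to $\zeta\simeq0.46$. Equation (\ref{poly}) therefore reaches any prescribed accuracy there, with an error smaller than $2^{-N}$ for large $N$.

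The anti-banana threshold exists only for $q<1/\sqrt2$, so its series has radius at most $1/\sqrt2-1/2\simeq0.207$. The value $q=0.7$ lies within $0.008$ of this singularity. This accounts for the slow growth of the partial sums of PBB at that point, which reach $3.12$ after seven terms against the numerical value $4.292$.

By Theorems~\ref{mono} and \ref{limit}, $\lambda_2^e<\lambda_2^o$ for all $E>0$, so the banana threshold always precedes the anti-banana one. For $1/\sqrt2\le q<1$, the major-axis orbit is linearly stable below the banana threshold and unstable at every energy above it.

\subsection{The conical potential}

Here $F^2=2/(2+V)$. We take $G=\mathbb C\setminus(-\infty,-2]$, which gives
\begin{equation}\label{mapC}
E=\frac{8\zeta}{(1-\zeta)^2},\qquad \zeta=\frac{\sqrt{1+E/2}-1}{\sqrt{1+E/2}+1}.
\end{equation}
The largest threshold tabulated by PBB, $E=18.6$, corresponds to $\zeta<0.53$.

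The anti-banana threshold exists only for $q<1/\sqrt3\simeq0.577$. In the whole range $0.6\le q<1$ considered by PBB, its series diverges and the transition does not occur. The major-axis orbit never recovers its stability after the banana threshold.

An exact value provides a check. Take $E=2$ and $u=\sqrt{1+x^2}$, so that $g=1/u$ and $\dot u^2=2(3-u)(u^2-1)/u^2$. On $[0,T]$, the function $y=(2-u)\sqrt{1+u}$ satisfies
\[
\dot y=-\frac3{\sqrt2}\sqrt{(u-1)(3-u)},\qquad \ddot y=-3gy .
\]
It has one zero, and its derivative vanishes at both ends. Hence $\lambda_2^e(2)=3$: at $q=1/\sqrt3$ the banana threshold is exactly $E=2$. The seven terms listed by PBB add up to $1.9995$ at this $q$.

\subsection{Scope of the predictions}

PBB observed that the expansion of the potential converges only up to $E\simeq0.35$ for $V_L$ and $E\simeq0.4$ for $V_C$. Equation (\ref{system}) shows why these values are no obstacle: the stability problem depends only on the function $F$. The proof of Theorem~\ref{resum}, with $uE$ in place of $\Psi(u\zeta)$, shows that even without a change of energy variable the truncations of (\ref{DNF}) converge for all $\nu$ when $E<\pi$ for $V_L$, and when $E<2$ for $V_C$.

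The results also cover the three axial orbits of a triaxial potential (\ref{family}) with similar ellipsoidal equipotentials, since the two transverse equations decouple and each has the form (\ref{hill}).

The constant in (\ref{error}) is crude, and we do not claim that (\ref{poly}) is more accurate than continued fractions at a given low order. We have not found the exact radius of convergence of (\ref{series}). Nothing is asserted about the convergence of the full normal form, of which only the part (\ref{K}) has been used.

\section{Conclusions}

PBB showed that high-order detuned normal forms predict three bifurcations accurately, and explained this in terms of asymptotic series. Later work widened the class of potentials and resonances, while remaining local in energy.

We have shown that, for the axial orbits, there is no optimal order beyond which the normal form ceases to be useful. It gives the Taylor series of the exact stability index. After a change of variable, this series converges at all energies and axis ratios, and it yields the thresholds of every resonance at a geometric rate. Each resonance is crossed at most once, and Table~\ref{ranges} states exactly when it is crossed. The part of the conjecture of PBB concerning the stability of periodic orbits in general position remains open.

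\begin{thebibliography}{99}
\bibitem{CW} Cazenave, T., Weissler, F.B.: Unstable simple modes of the nonlinear string. Quart. Appl. Math. {\bf 54}, 287 (1996)
\bibitem{CS} Cincotta, P.M., Sim\'o, C.: Simple tools to study global dynamics in non-axisymmetric galactic potentials -- I. Astron. Astrophys. Suppl. Ser. {\bf 147}, 205 (2000)
\bibitem{Ea} Eastham, M.S.P.: The Spectral Theory of Periodic Differential Equations. Scottish Academic Press (1973)
\bibitem{GG} Gasparetto, C., Gazzola, F.: Resonance tongues for the Hill equation with Duffing coefficients and instabilities in a nonlinear beam equation. Commun. Contemp. Math. {\bf 20} (2018); arXiv:1703.06362
\bibitem{HMP} Han{\ss}mann, H., Marchesiello, A., Pucacco, G.: On the detuned 2:4 resonance. arXiv:2005.09686 (2020)
\bibitem{Ha} Hardy, G.H.: Divergent Series. Clarendon Press (1949)
\bibitem{MW} Magnus, W., Winkler, S.: Hill's Equation. Interscience (1966)
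\bibitem{MP} Marchesiello, A., Pucacco, G.: Resonances and bifurcations in systems with elliptical equipotentials. Mon. Not. R. Astron. Soc. {\bf 428}, 2029 (2013)
\bibitem{MaPa} Marchionna, C., Panizzi, S.: On the instability tongues of the Hill equation coupled with a conservative nonlinear oscillator. arXiv:1905.13632 (2019)
\bibitem{MS} Miralda-Escud\'e, J., Schwarzschild, M.: On the orbit structure of the logarithmic potential. Astrophys. J. {\bf 339}, 752 (1989)
\bibitem{PBB} Pucacco, G., Boccaletti, D., Belmonte, C.: Quantitative predictions with detuned normal forms. arXiv:0804.2347 (2008)
\bibitem{Sc} Scuflaire, R.: Stability of axial orbits in analytic galactic potentials. Celest. Mech. Dyn. Astron. {\bf 61}, 261 (1995)
\bibitem{Yo} Yoshida, H.: A type of second order linear ordinary differential equations with periodic coefficients for which the characteristic exponents have exact expressions. Celest. Mech. {\bf 32}, 73 (1984)
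\end{thebibliography}

\end{document}
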